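# Switching Rates in Systems with Delay beyond Logarithmic Accuracy

Claude

*Autonomous unpublished manuscript*

**Abstract.** We obtain the rate of noise-induced switching, including its prefactor, for nonlinear systems with a fixed time delay and weak additive Gaussian noise. The delay need not be small, and the number of dynamical variables is arbitrary. If the most probable switching path is unique and nondegenerate, we prove that the switching time is asymptotically exponential and that the prefactor is a Fredholm determinant evaluated along this path. The proof counts outbursts of the noise and uses no Fokker-Planck equation. For a logistic model we find the prefactor in closed form to first order in the delayed feedback, at any ratio of the delay to the relaxation time. For the related extinction problem we bound the activation energy from both sides for all delays.

## I. INTRODUCTION

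Lasers with optical feedback, genetic switches, trapped colloids and populations with a maturation time all respond to their own past. When such a system is metastable, its lifetime is set by rare outbursts of noise. For small noise intensity $D$ one expects a switching rate $W=P\exp(-R/D)$. A prediction of the lifetime requires both the activation energy $R$ and the prefactor $P$.

Schwartz, Billings, Carr, and Dykman [1] reduced the calculation of $R$ to a variational problem with acausal equations, and solved it to first order in the delay $\tau$. Their theory has logarithmic accuracy, and in comparing it with simulations they used the Kramers prefactor of the system without delay. The approach was extended to distributed delays in Ref. [2], and rigorous logarithmic bounds on exit times were proved by Lipshutz [3]. Existing estimates of $P$ rely on small-delay expansions or on closures of the Fokker-Planck hierarchy [4]. Sharp results have also been found for a well that the delay makes unstable, where escape is no longer activated [5]. To our knowledge, no asymptotically exact prefactor is known for activated switching in a nonlinear system with delay.

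The problem is difficult even without delay if there is no detailed balance. Formal expressions were derived in Refs. [6–8]. Nectoux [9] recently proved the formula of Bouchet and Reygner [7] for nondegenerate noise and a drift $-\nabla V+\ell$ with a smooth potential $V$ and $\ell\cdot\nabla V=0$. That proof rests on elliptic equations in a finite-dimensional phase space, which a delayed system does not have.

We work instead in the space of noise realizations, where the probability measure is Gaussian whatever the delay. The result is

$$W=\frac{\omega}{2\pi}\,\frac{e^{-R/D}}{\sqrt{\det(1-\mathcal A)}},\qquad \omega=\frac{\|\dot f_*\|}{\|f_*\|}.\tag{1}$$

Here $f_*(t)$ is the optimal force, $R=\|f_*\|^2/4$, and $\|\cdot\|$ is the $L^2$ norm. The operator $\mathcal A$, defined in Eq. (9), describes the curvature of the surface that separates successful from unsuccessful forces. Under conditions (H1)–(H4) below, we prove that the mean switching time is $[1+o(1)]/W$ as $D\to0$. The theorem includes $\tau=0$, where it needs neither a smooth quasipotential nor nondegenerate noise.

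Several ingredients have precedents. The factor $\omega/2\pi$ and curvature corrections appear in the reliability theory of threshold crossings [10]. Fredholm determinants describe rare events on a fixed time interval, including events with symmetries [11]. Our description of the threshold follows Lin's method for heteroclinic orbits [12]. The new step is to control a transition that passes through a saddle, takes an unbounded time, and occurs after an exponentially long wait.

Section II describes the model. Section III proves Eq. (1), and Sec. IV gives a form convenient for calculations. Sections V and VI treat switching and extinction in the models of Ref. [1]. Section VII contains conclusions.

## II. MODEL OF A DELAYED SYSTEM WITH WEAK NOISE

The variables $q\in\mathbb R^N$ obey

$$\dot q(t)=K\big(q(t),q(t-\tau)\big)+Gf(t),\qquad f=\sigma\xi,\quad \sigma^2=2D.\tag{2}$$

Here $K$ is smooth, $\xi$ is standard vector white noise, and $G$ is a constant matrix of any rank. Inertia and linearly filtered colored noise can thus be included through extra variables.

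The switching time $T$ is the first time at which $q(t)$ leaves a bounded open set $U$. For example, $U$ can be a large ball from which a neighborhood of a second attractor is removed. Without loss of generality, $K$ has compact support. The state of the system is its history $q_t$ on $[t-\tau,t]$, and distances between states are taken in the maximum norm. We use the standard local theory of delay equations [13].

### A. Stationary states and the optimal path

We make the following assumptions.

**(H1)** $U$ contains stationary states $q_A$ and $q_S$. All characteristic roots at $q_A$ have negative real parts. At $q_S$ the only root with nonnegative real part is a simple root $\lambda>0$. The noise acts on this mode: its left null vector $\psi$ satisfies $G^T\psi\ne0$.

**(H2)** Every noise-free trajectory that stays in $\bar U$ tends to $q_A$ or $q_S$. One branch of the unstable manifold of $q_S$ stays in $U$ and tends to $q_A$. The other leaves $\bar U$.

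Call $f\in L^2(\mathbb R)$ a *switching force* if it drives the system from $q(-\infty)=q_A$ either to $\partial U$ in finite time or, within $U$, to $q(+\infty)=q_S$.

**(H3)** The minimum $R$ of $\|f\|^2/4$ over switching forces is attained at a force $f_*$ that is unique up to a time shift. Its trajectory $q_*$ stays in $U$ and tends to $q_S$.

This is the switching scenario of Ref. [1]. We write $F=\|f_*\|$, so that $R/D=F^2/2\sigma^2$. A nondegeneracy condition (H4) is added in Sec. III A.

### B. Weak forces

White noise is not square integrable, so we also need a weaker norm. For a force $\eta$ put

$$y(t)=\int_{-\infty}^te^{-(t-t')}\eta(t')\,dt',\qquad \|\eta\|_-=\sup_t|y(t)|.$$

Since $\eta=\dot y+y$, for any interval $I$ and any smooth decaying $g$,

$$\|\eta\|_-\le\|\eta\|,\qquad \|1_I\eta\|_-\le2\|\eta\|_-,\qquad |\langle g,\eta\rangle|\le\|g-\dot g\|_{L^1}\|\eta\|_-.\tag{3}$$

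For white noise on an interval of length $l\ge2$, this norm is $O(\sqrt{\ln l})$ in probability.

Subtracting $Gy$ from $q$ shows that solutions on finite time intervals depend continuously on the force in this norm. It also shows that there are $\delta_0,\kappa>0$ such that

$$|q_t-q_A|\le C\big(e^{-\kappa t}|q_0-q_A|+\|f\|_-\big)\tag{4}$$

if $|q_0-q_A|\le\delta_0$ and $\|f\|_-$ is small. We take $\delta_0$ and $\kappa$ small. Constants denoted by $C$ do not depend on $\sigma$.

## III. FLUCTUATIONS ABOUT THE OPTIMAL PATH

### A. The threshold surface

Let $A(t)$ and $B(t)$ be the derivatives of $K$ with respect to its two arguments along $q_*$, and let

$$Lv=\dot v(t)-A(t)v(t)-B(t)v(t-\tau).\tag{5}$$

We use the Fredholm theorem of Mallet-Paret [14]. It states that, if both limiting states are hyperbolic, $L:W^{1,p}\to L^p$ is Fredholm for $1\le p\le\infty$. Its range is the annihilator of the exponentially decaying solutions of $L^\dagger\chi=0$. Its index is minus the gain in the number of unstable roots, here $-1$.

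Stability of $q_A$ implies that $Lv=0$ has no nonzero bounded solution. Hence there is exactly one decaying solution, up to a factor, of

$$-\dot\chi(t)=A^T(t)\chi(t)+B^T(t+\tau)\chi(t+\tau).\tag{6}$$

This is the acausal equation of Ref. [1].

The function $G^T\chi$ is not identically zero. To see this, choose $t_n\to\infty$ with $|\chi(t_n)|=\sup_{t\ge t_n}|\chi|$. The functions $\chi(t_n+t)/|\chi(t_n)|$ accumulate at a nonzero solution of the adjoint equation at $q_S$ that is bounded for $t\ge0$. Such a solution is a multiple of $e^{-\lambda t}\psi$, and $G^T\psi\ne0$.

Put $e_0=G^T\chi/\|G^T\chi\|$. The map $(v,c)\mapsto Lv+cGe_0$ is then invertible. Let $\Gamma g$ be the $v$ component of the preimage of $g$, so that $\Gamma Ge_0=0$. Define

$$\|v\|_\kappa^2=\int e^{-2\kappa|t|}|v|^2dt,$$

with $\kappa$ small enough that $|\chi|\le Ce^{-2\kappa|t|}$. Conjugation by the weight $e^{-\kappa|t|}$ changes the invertible map by $O(\kappa)$. Therefore $\Gamma$ is bounded in this norm, as well as in the maximum norm. The identity $\Gamma G\eta=Gy+\Gamma(G\eta-LGy)$, in which $\dot y$ cancels, gives

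$$\sup|\Gamma G\eta|\le C\|\eta\|_-,\qquad \|\Gamma G\eta\|_\kappa\le C\|y\|_\kappa.\tag{7}$$

Let $\mathcal N(v)$ be the nonlinear remainder in the expansion of $K$ about $q_*$. For small $\|\eta\|_-$, the contraction principle gives a unique small solution of $v=\Gamma[G\eta+\mathcal N(v)]$, with $\sup|v|\le C\|\eta\|_-$. The path $\tilde q=q_*+v$ solves Eq. (2) with the force $f_*+\eta-c(\eta)e_0$, where

$$c(\eta)=\langle e_0,\eta\rangle+\langle\chi,\mathcal N(v)\rangle/\|G^T\chi\|.\tag{8}$$

We call $c$ the *overshoot*.

For small $\eta\in L^2$ we have $v\in H^1$, so $f_*+\eta-ce_0$ is a switching force. If $\eta\perp e_0$, then $c=O(\|\eta\|^2)$, and minimality requires $f_*\perp\eta$. We can thus normalize $\chi$ so that $f_*=Fe_0=2G^T\chi$. In particular, $f_*$ is smooth and decays exponentially with all its derivatives.

Let $K''[v,v]$ be the second differential of $K$ along $q_*$, applied to $(v(t),v(t-\tau))$. Let $\Pi$ be the orthogonal projection that removes $f_*$ and $\dot f_*$. Define a quadratic form $Q$ and a symmetric operator $\mathcal A$ by

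$$Q(v)=\int\chi\cdot K''[v,v]\,dt,\qquad \langle\eta,\mathcal A\eta\rangle=2Q(\Gamma G\Pi\eta).\tag{9}$$

The form $Q$ is bounded in the norm $\|\cdot\|_\kappa$. The map $\eta\mapsto y$ from $L^2$ to this weighted space is Hilbert-Schmidt. By Eq. (7), $\mathcal A$ is therefore of trace class, and $\det(1-\mathcal A)$ needs no regularization.

For $\eta=\Pi\eta$, Eq. (8) gives

$$\|f_*+\eta-ce_0\|^2=F^2+\langle\eta,(1-\mathcal A)\eta\rangle+O(\|\eta\|^3).$$

Thus $1-\mathcal A\ge0$. Our last assumption is that the minimum is nondegenerate.

**(H4)** $1-\mathcal A>0$.

### B. Outcome of a nearly optimal outburst

Put $w=1/\sigma$. The sign of the overshoot decides whether the system switches, in the following sense.

*For all sufficiently small $\delta$ and $\sigma$, suppose that the force on $[-w,w]$ is $f_*+\eta$ with $\|\eta\|_-\le\delta$. Suppose also that the system is within $\delta$ of $q_A$ at some time in $[-w,-w/2]$. If $c(\eta)\ge\sigma^3$, it leaves $U$ before time $w/20$. If $c(\eta)\le-\sigma^3$, it stays in $U$ until time $w$ and is within $\delta_0$ of $q_A$ during $[w/20,w]$.*

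To prove this, note that $d=q-\tilde q$ obeys

$$\dot d=\tilde A\,d(t)+\tilde B\,d(t-\tau)+c\,Ge_0,\tag{10}$$

where $\tilde A-A$ and $\tilde B-B$ are $O(\delta+|d_t|)$. Let $u$ solve $Lu=Ge_0$ with $u(-\infty)=0$. It is unbounded, because $\langle\chi,Ge_0\rangle\neq0$. For any fixed $t_1$, stability of $q_A$ and Gronwall's inequality give

$$d_{t_1}=c\,[u_{t_1}+O(\delta)]+O(e^{-\kappa w/2}).\tag{11}$$

The last term is negligible compared to $|c|\ge\sigma^3$.

Split $d_t$ into its unstable coordinate $d^u$ and its stable part $d^s$ at the saddle. Choose a time step over which the linearized flow at $q_S$ multiplies $d^u$ by at least 4 and $|d^s|$ by at most $1/4$. For $t\ge t_1$ and $|d_t|\le\rho$, Eq. (10) does the same up to errors $\vartheta(|d^u|+|d^s|+|c|)$. Here $\vartheta$ is as small as we wish if $t_1$ is large and $\rho,\delta$ are small.

Consequently the cone $|d^u|>|d^s|+|c|$ is invariant from step to step. Inside it, $d^u$ keeps its sign and at least triples at each step.

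The solution $u$, for which $c=1$, enters this cone, since otherwise the same estimates would keep it bounded. Increase $t_1$ so that $u_{t_1}$ is in the cone. By Eq. (11), $d_{t_1}$ is then in the cone for small $\delta$, with the sign of $d^u$ fixed by that of $c$. Hence $|d_t|$ reaches $\rho$ after a time $O(\ln\sigma^{-1})\ll w$.

This time diverges as $\delta\to0$, because $|c|\le C\delta$. Any limit of such trajectories is a noise-free solution that stays near $q_S$ throughout its past. It lies on the unstable branch selected by the sign of $d^u$. For small $\delta$ the system follows that branch, and by (H2) and Eq. (4) it either exits or settles near $q_A$.

The argument also applies to a trajectory that starts from $q_A$ at $t=-\infty$, for any small $c\ne0$. Take $\eta$ to be a small negative multiple of $e_0$. Then $v=0$ and $c<0$, and the force is too weak to cause switching by (H3). So $c<0$ selects the returning branch and $c>0$ the escaping one.

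### C. Outbursts that can lead to switching

We next show that no other force of comparable probability matters.

*For every $\delta'>0$ there is $\varepsilon>0$ with the following property. Let the force be $h+\eta$, with $\|h\|^2\le F^2+\varepsilon$ and $\|\eta\|_-\le\varepsilon$. Suppose the system is within $\varepsilon$ of $q_A$ at time $t_0$, and at a later time $t_1$ it first reaches $\partial U$ or comes within $\varepsilon$ of $q_S$. Then $\|h-f_*(\cdot-s)\|\le\delta'$ for some $s\in[t_0-C,t_1+C]$.*

Suppose this fails along a sequence with $\varepsilon\to0$. Shift time so that the distance from $q_A$ first equals $\delta_0$ at $t=0$. Along a subsequence, $h1_{t>t_0}$ converges weakly to some $h_\infty$ with $\|h_\infty\|\le F$. The trajectories converge locally uniformly to the trajectory of $h_\infty$ that starts from $q_A$. By Eq. (4), $\int_{-\infty}^0|h_\infty|^2dt\ge a_0$ for a constant $a_0>0$.

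Suppose first that the limit trajectory reaches $\partial U$, or reaches $q_S$ in finite or infinite time. Then (H3) makes $h_\infty$ a shift of $f_*$. The shift is bounded, since $q_*$ is at distance $\delta_0$ from $q_A$ only during a bounded set of times. The norms converge, so $h\to h_\infty$ strongly. This is a contradiction.

Otherwise the limit trajectory returns to $q_A$. Indeed, its $\omega$-limit set lies in $\bar U$ and is invariant under the noise-free flow. If this set did not contain $q_A$, it would contain $q_S$ by (H2). As it is not $\{q_S\}$, the trajectory would leave a neighborhood of $q_S$ after ever longer stays. The set would then contain an unstable branch, which (H2) rules out.

In this second case the original trajectories come back to within $o(1)$ of $q_A$ before $t_1$, having spent at least $a_0-o(1)$ of $\|h\|^2$. We restart the argument from there. After finitely many restarts the first case occurs with $\|h_\infty\|^2\le F^2-a_0$, contrary to (H3).

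### D. Frequency of successful outbursts

We locate outbursts by filtering the noise. Let $e$ be $e_0$ smoothly cut off to $[-w,w]$ and normalized. The difference $e-e_0$ and its derivatives are exponentially small in $w$, and we absorb such errors into $o(1)$ terms. Define

$$X(s)=\int e(t)\cdot\xi(s+t)\,dt,\qquad \eta_s=\sigma1_{[-w,w]}\,\xi(s+\cdot)-f_*.$$

The process $X$ is smooth, stationary and Gaussian. Call $s$ an *outburst* if $\dot X(s)=0$ and $\|\eta_s\|_-\le\delta$. By Eq. (3), at an outburst

$$\sigma X(s)=F+O(\delta),\qquad \sigma\ddot X(s)=-F\omega^2+O(\|\eta_s\|_-)+o(1).\tag{12}$$

Let $\nu_\pm$ be the mean number per unit time of outbursts with $c(\eta_s)\ge\pm\sigma^3$. We use Rice's formula for marked zeros [15]. It states that zeros of $\dot X$ at which the shifted noise belongs to an event $\mathcal E$ occur with frequency

$$(2\pi\|\dot e\|^2)^{-1/2}\;\mathbb E\big[\,|\ddot X(0)|\,1_{\mathcal E}\ \big|\ \dot X(0)=0\big].\tag{13}$$

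Given $\dot X(0)=0$, we can write

$$\sigma\xi=(F+\sigma^2x/F)\,e+\sigma\zeta.$$

Here $\zeta$ is white noise with its components along $e$ and $\dot e$ removed. The variable $x$ is independent of $\zeta$ and has density

$$\frac{\sigma}{F\sqrt{2\pi}}\exp\Big(-\frac RD-x-\frac{\sigma^2x^2}{2F^2}\Big).$$

Put $z_\sigma=\Gamma G1_{[-w,w]}\zeta$ and $m=\|\eta_0\|_-$. On the event $m\le\delta$, the identity $\Gamma Ge_0=0$ gives $v=\sigma z_\sigma+\Gamma\mathcal N(v)$ up to exponentially small terms. We also have

$$\|\Gamma\mathcal N(v)\|_\kappa\le Cm\|v\|_\kappa,\qquad |2\langle\chi,\mathcal N(v)\rangle-Q(v)|\le Cm\|v\|_\kappa^2.$$

Equation (8) therefore becomes

$$Fc/\sigma^2=x+Q(z_\sigma)+O\big(m\|z_\sigma\|_\kappa^2\big)+o(1).\tag{14}$$

Combining Eqs. (12) and (13) with the density of $x$, we find

$$\nu_\pm=\frac{\omega}{2\pi}e^{-R/D}\;\mathbb E\int dx\,e^{-x-\sigma^2x^2/2F^2}\,[1+O(m)+o(1)]\,1_{\{m\le\delta,\ c\ge\pm\sigma^3\}}.\tag{15}$$

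For fixed $x$, $m\to0$ in probability. By Eq. (7), $z_\sigma\to z=\Gamma G\Pi\xi$ in mean square in the weighted norm. The integrand thus tends to $e^{-x}1_{\{x\ge-Q(z)\}}$.

It remains to justify the passage to the limit. By Eq. (14), the integrand is bounded by $Ce^{-x}1_{\{x\ge-Z_\sigma-1\}}$, where

$$Z_\sigma=Q(z_\sigma)+C\delta\|z_\sigma\|_\kappa^2.$$

The integral of this bound over $x$ is $Ce^{Z_\sigma+1}$. Now $Z_\sigma$ is a quadratic form in white noise, and its operator converges in trace norm to $\mathcal A/2+O(\delta)$. By (H4), the spectrum of this limit is below $1/2$ for small $\delta$. Hence $e^{Z_\sigma}$ has a uniformly bounded moment of some order greater than one, and the limit can be taken inside Eq. (15).

Since $\mathbb E\,e^{Q(z)}=\det(1-\mathcal A)^{-1/2}$, we obtain

$$\nu_\pm=W\,[1+o(1)],\tag{16}$$

with $W$ given by Eq. (1). We call an outburst *successful* if $c\ge\sigma^3$. Equation (16) also shows that outbursts with $|c|<\sigma^3$ have frequency $o(W)$.

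### E. Switching rate

We now identify $T$ with the time of the first successful outburst. Fix $\delta$ as above, then $\delta'\ll\delta$, and then a small $\varepsilon<\delta$ as in Sec. III C. Say that the system is *at rest* when it is within $\varepsilon$ of $q_A$.

Call an interval $J$ of length $3w^2$ *regular* if $\sigma\xi1_J=h+\eta$ with $\|h\|^2\le F^2+\varepsilon$ and $\|\eta\|_-\le\sigma^{1/2}$. Borell's inequality [16] states that a set of noise realizations of probability at least $1/2$, enlarged by the $L^2$ ball of radius $\varrho$, has probability at least $1-e^{-\varrho^2/2}$. Applied to the set $\|\sigma\xi1_J\|_-\le\sigma^{1/2}$, it gives

$$\mathbb P(J\text{ is not regular})\le e^{-R/D-\varepsilon/4D}.\tag{17}$$

Fix $t>0$, and cover $[0,t/W]$ by such intervals with overlaps $w^2$. By Eqs. (16) and (17), the following all hold with probability tending to one:

- Every covering interval is regular.
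- No outburst has $|c|<\sigma^3$.
- The noise on $[-w,5w]$ has weak norm below $\sigma^{1/2}$. Hence there is no outburst in $[0,4w]$, and a system started within $\delta_0$ of $q_A$ is at rest during $[w/4,2w]$.

On this event, every interval of length $w/20$ before exit contains a time when the system is within $\varepsilon$ of $q_A$ or $q_S$. Indeed, it has a subinterval of length $\sqrt w$ on which $\|h\|^2=O(w^{-1/2})$. As $\sigma\to0$, the motion there approaches a noise-free trajectory in $\bar U$, to which (H2) applies.

We proceed by induction. Suppose that the system is at rest at $t_0\ge2w$, has not exited, and has been at rest in every earlier interval of length $w/2$.

If it neither exits nor comes within $\varepsilon$ of $q_S$ during $[t_0,t_0+w/4]$, it is at rest again in $[t_0+w/5,t_0+w/4]$.

Otherwise, by Sec. III C, the force is within $O(\delta')$ of a shift of $f_*$ in the weak norm. The autocorrelation of $f_*$ has a nondegenerate maximum at zero, so $\dot X$ vanishes within $O(\delta')$ of this shift. This zero $s$ is an outburst, and $t_0-C\le s\le t_0+w/4+C$. The system was at rest in $[s-w,s-w/2]$, so Sec. III B applies. If the outburst is successful, the system exits before $s+w/20$. If not, it is at rest again in $[s+w/20,s+w/10]$, and the induction continues.

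Thus exit occurs only within $w$ of a successful outburst. Conversely, the induction supplies the rest time needed to apply Sec. III B to any successful outburst that precedes exit by more than $w$, so there is no such outburst. Hence $|T-s_1|\le w$, where $s_1$ is the first successful outburst.

The law of $s_1$ follows from the usual blocking argument for extremes [17]. First, distinct outbursts are more than $w/2$ apart. For closer ones, the two shifts of $f_*$ would agree to $O(\delta)$ on the common window, so the shifts would nearly coincide. Then $\ddot X<0$ between them, and $\dot X$ could not vanish at both.

Second, a regular interval cannot contain the windows of two outbursts. By Eq. (12), that would require $\|h\|^2\ge2(F-C\delta)^2-o(1)$.

Now divide time into blocks of length $w^2$ separated by gaps of length $2w$. Different blocks depend on disjoint parts of the noise and are independent. A block contains $O(w)$ outbursts at most, and at most one if the interval around it is regular. By Eqs. (16) and (17), it contains a successful outburst with probability $Ww^2[1+o(1)]$. The expected number of successful outbursts in all gaps up to time $t/W$ tends to zero. Therefore $\mathbb P(WT>t)\to e^{-t}$.

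For the mean we need a tail bound. From any history in $\bar U$, a force of norm at most $F/2$ takes the system out of $\bar U$ or to within $\delta_0/2$ of $q_A$. By (H2), no force is needed unless the trajectory tends to $q_S$. In that case a late weak pulse along $G^T\psi$ sends it along an unstable branch.

Noise-free histories after time $\tau$ form a precompact set, so finitely many such forces and a bounded time suffice. By the Cameron-Martin formula, each attempt succeeds with probability at least $e^{-R/2D}$. There are of order $1/W$ attempts in a time $1/W$. With the exponential law, this gives $\mathbb P(T>3/W)\le1/2$ for all initial histories and small $D$. The Markov property of the history process then makes $WT$ uniformly integrable.

We have proved the main result. *Under (H1)–(H4), for any fixed $\tau\ge0$ and uniformly over initial histories within $\delta_0$ of $q_A$,*

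$$\lim_{D\to0}\mathbb P(WT>t)=e^{-t},\qquad \lim_{D\to0}W\,\mathbb E\,T=1,\tag{18}$$

*where $W$ is given by Eqs. (1) and (9).*

## IV. SPECIAL CASES

### A. Nondegenerate noise

Let $G=1$. Define $H=L^\dagger L$, and define $M$ by $\langle v,Mv\rangle=\|Lv\|^2-2Q(v)$. Put

$$\Delta(\mu)=\det\big[(M+\mu)(H+\mu)^{-1}\big].$$

The map $LH^{-1/2}$ is an isometry onto the forces orthogonal to $f_*$. Time-translation invariance gives $M\dot q_*=0$ and $L\dot q_*=\dot f_*$.

It follows that, at $\mu=0$, the operator in the determinant has one zero eigenvalue, and its other eigenvalues are those of $1-\mathcal A$. For small $\mu$ the zero eigenvalue becomes $\mu\|\dot q_*\|^2/\|\dot f_*\|^2+O(\mu^2)$. The prefactor is therefore

$$P=\frac{\|\dot q_*\|}{2\pi\|f_*\|}\,\big[\Delta'(0)\big]^{-1/2}.\tag{19}$$

### B. One variable without delay

As a check, let $N=1$ and $\tau=0$, with slopes $-a$ and $\lambda$ of the drift at $q_A$ and $q_S$. Then $f_*=2\dot q_*$ and $M=LL^\dagger$, so $L$ maps solutions of $(H+\mu)v=0$ to solutions of $(M+\mu)v=0$.

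Take the solution that decays at $-\infty$. The operator $L$ multiplies it by $\sqrt{a^2+\mu}+a$ at $-\infty$ and by $\sqrt{\lambda^2+\mu}-\lambda$ at $+\infty$. By the Gel'fand-Yaglom formula, $\Delta$ is the ratio of the second factor to the first. Thus $\Delta'(0)=1/4a\lambda$, and Eq. (19) gives the Kramers value $P=\sqrt{a\lambda}/2\pi$ [18].

## V. SWITCHING IN A MODEL SYSTEM

Consider

$$K=rq-q^2+b\,[q(t-\tau)-q(t)],\qquad G=1.\tag{20}$$

With $r=1-\gamma$, the choices $b=1$ and $b=-\gamma$ give the models $K_{\rm rpl}$ and $K_{\rm attr}$ of Ref. [1]. We first rescale time by $r/2$ and shift and rescale $q$, so that

$$\dot q=1-q^2-Eq+f,\qquad Eq=b\,[q(t)-q(t-\tau)].$$

Then $q_A=1$ and $q_S=-1$. We take $U=(q_-,q_+)$ with $q_-<-1$ and $q_+>2$. The parameters $b$ and $\tau$ range over bounded sets. We assume that $|b|\tau$ is small, but $\tau$ itself need not be. The basic estimate is $\|Eq\|\le|b|\tau\|\dot q\|$.

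### A. Verification of the assumptions

The characteristic equations are $z+b(1-e^{-z\tau})=\mp2$. For ${\rm Re}\,z\ge0$ the delay term is at most $|b|\tau|z|$, and (H1) follows from Rouché's theorem.

For $V=q^3/3-q$ we have

$$\dot V=-\dot q^2+\dot q\,(f-Eq).\tag{21}$$

Integration shows that $\|\dot q\|\le C(1+\|f\|)$ for any trajectory in $\bar U$. Noise-free trajectories in $\bar U$ therefore converge to $\pm1$. On the unstable branches, Eq. (21) gives $V(q(t))<V(-1)=V(2)$. The upper branch thus stays in $(-1,2)$ and tends to $1$, and the lower one leaves $\bar U$. This is (H2).

Write $\theta=\tanh t$ and $p={\rm sech}^2t$. For $b=0$, the identity $f^2=(\dot q+1-q^2)^2+4\dot V$ gives (H3), with

$$q_0=-\theta,\qquad f_0=-2p,\qquad R_0=4/3.$$

The corresponding operators are

$$L_0=\partial_t-2\theta,\qquad H_0=-\partial_t^2+4-2p,\qquad M_0=-\partial_t^2+4-6p.$$

The lowest eigenvalue of $M_0$ is a simple zero, and the next is 3, so (H4) holds.

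For small $|b|\tau$, the implicit function theorem gives a nondegenerate local minimum $q_*$ of the action near $q_0$, unique up to shifts. To see that it is the global minimum, let $f$ be any switching force with $\|f\|\le\|f_*\|$.

Then $f-Eq$, cut off at exit, is a switching force of the system without delay, and $\|Eq\|=O(|b|\tau)$. By Sec. III C for $b=0$, $f$ is close to a shift of $f_0$, and hence of $f_*$.

Section III B applies about $q_*$ with $\delta$ independent of $b$ and $\tau$. This is because $E$ enters Eq. (10) only through time integrals of $Ed$, which are $O(|b|\tau)\sup|d|$. By continuity from $b=0$, the escaping branch corresponds to $c>0$.

Hence $f=g+ce_0$, with $c\ge0$ and $g$ on the threshold surface near $f_*$. It follows that $\|f\|\ge\|g\|\ge\|f_*\|$, with equality only for shifts of $f_*$. Thus (H3) and (H4) hold.

### B. Dependence of the prefactor on the delay

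The path and the determinant depend smoothly on $E$, viewed as an operator from $H^1$ to $L^2$ with or without a small exponential weight. First-order perturbation theory therefore has an error $O(b^2\tau^2)$. Denote first-order corrections by the subscript 1, and define

$$\Phi(\tau)=\int p(t)\,\theta(t+\tau)\,dt=2\frac{d}{d\tau}(\tau\coth\tau),\qquad Y=\langle\theta p,q_1\rangle.$$

Then $\langle p,E\theta\rangle=b\Phi$. The equation of motion and the condition $L^\dagger f_*=0$ give

$$f_1=L_0q_1-E\theta,\qquad L_0^\dagger f_1=4pq_1+2E^\dagger p.$$

Pair the first equation with $p$ and the second with $\theta$, using $L_0^\dagger p=0$ and $L_0\theta=3p-2$. This yields

$$\langle p,f_1\rangle=-b\Phi,\qquad 2\int f_1dt+4Y=-5b\Phi.\tag{22}$$

In particular,

$$R_1=b\Phi,\qquad (\ln\|f_*\|)_1=\tfrac38b\Phi,\qquad (\ln\|\dot q_*\|)_1=-\tfrac32Y.\tag{23}$$

Since $M=H+2f_*$, the determinant changes by

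$$(\ln\Delta'(0))_1={\rm Tr}\,[(g_M-g_H)H_1]+2\,{\rm Tr}\,[g_Mf_1],$$

$$H_1=L_0^\dagger E+E^\dagger L_0-2\dot q_1-8\theta q_1.$$

Here $g_H=H_0^{-1}$, and $g_M$ is the regular part of $(M_0+\mu)^{-1}$ at $\mu=0$. Multiples of $p(t)p(t')$ can be dropped from $g_M$, because the zero mode persists and so $\langle p,M_1p\rangle=0$.

The decaying solutions for $H_0$ are $(2\pm\theta)e^{\mp2t}$. Those for $M_0+\mu$ are $(3\theta^2-1+k^2\pm3k\theta)e^{\mp kt}$, with $k^2=4+\mu$ and Wronskian $2k(k^2-1)\mu$. For $t'=t+\tau\ge t$, put $\alpha=1+\theta(t')$ and $\beta=1-\theta(t)$. The kernels are then

$$g_H=\tfrac1{12}e^{-2\tau}(1+\alpha)(1+\beta),$$

$$g_M=\tfrac1{16}e^{-2\tau}\big[\alpha^2(1+3\beta)+\beta^2(1+3\alpha)-3\tau\alpha^2\beta^2\big].$$

Their diagonal values are $(3+p)/12$ and $(1+p)/4$. Therefore

$$(\ln\Delta'(0))_1=-2Y+\tfrac12\Big(\int f_1dt-b\Phi\Big)+2b\,[\Theta(0)-\Theta(\tau)].\tag{24}$$

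Here $\Theta(\tau)$ is obtained by applying $L_0$ to $g_M-g_H$ in the variable $t'$ and integrating over $t$ at $t'=t+\tau$:

$$16\,\Theta=e^{-2\tau}\!\int\!dt\,\big[4\alpha^2(2-\alpha)+16\alpha^2\beta+4\alpha\beta^2-12\alpha^3\beta-12\alpha^2\beta^2+12\tau\alpha^2\beta^2(\alpha-1)\big].$$

We have $\int\alpha^2(2-\alpha)\,dt=2$. The other integrals follow from the identity $e^{-2\tau}\alpha\beta=(2-\alpha)(2-\beta)$:

| Integrand | $e^{-2\tau}\times$ integral |
|---|---|
| $\alpha^2\beta$ or $\alpha\beta^2$ | $2-\Phi$ |
| $\alpha^3\beta$ | $2-\Phi+\Phi'/2$ |
| $\alpha^2\beta^2$ | $\Phi'$ |
| $\alpha^2\beta^2(\alpha-1)$ | $-\Phi''/2$ |

Hence

$$\Theta=1+\tfrac12e^{-2\tau}-\tfrac12\Phi-\tfrac98\Phi'-\tfrac38\tau\Phi'',\qquad \Theta(0)=0.$$

When Eqs. (22)–(24) are inserted into Eq. (19), the unknown $Y$ cancels. We obtain $(\ln P)_1=b(\Phi/2+\Theta)=b\Psi$, where

$$\Psi(\tau)=1+\tfrac12e^{-2\tau}-\tfrac98\Phi'(\tau)-\tfrac38\tau\,\Phi''(\tau).\tag{25}$$

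In the original variables of Eq. (20),

$$R=\frac{r^3}6+\frac{br^2}4\,\Phi\Big(\frac{r\tau}2\Big)+O(b^2\tau^2),\qquad P=\frac r{2\pi}\Big[1+\frac{2b}r\,\Psi\Big(\frac{r\tau}2\Big)+O(b^2\tau^2)\Big].\tag{26}$$

The correction to $R$ is the one given by the perturbation theory of Ref. [1]. The correction to $P$ is new.

For small argument, $\Psi(x)=-x+2x^2+O(x^3)$. The prefactor $2\pi/(1-\gamma)$ of the mean switching time used in Ref. [1] is thus multiplied by $1+\tau+O(\tau^2)$ for $K_{\rm rpl}$, and by $1-\gamma\tau+O(\tau^2)$ for $K_{\rm attr}$. For large argument, $\Psi\to1$. The correction therefore changes sign when the delay becomes comparable to the relaxation time.

The limit $\Psi\to1$ can be checked by a simple physical argument in the scaled variables. For long delay, the delayed term during a transition samples the earlier motion near $q_A$. Freezing it at $q=1$ changes both slopes to $2+b$ in magnitude, which contributes $b/2$ to $\ln P$. The mean of $q$ near $q_A$ is actually $1-D/4$. The resulting force $-bD/4$ lowers the barrier by $bD/2$, which contributes the other $b/2$.

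Equation (18) involves the exact $R$. The truncated $R$ of Eq. (26) can replace it only if $b^2\tau^2\ll D$.

## VI. EXTINCTION IN A MODEL SYSTEM

Extinction involves noise that vanishes at $q=0$, and Eq. (1) does not apply to it. We can nevertheless go beyond small delays in the exponent. For $b=1$ and $G=\sqrt q$, Ref. [1] defines

$$R_{\rm e}=\inf\int\frac{(\dot q-K)^2}{4q}\,dt$$

over paths from $q=r$ to $q=0$. It finds $R_{\rm e}\approx(1+\tau)r^2/2$ to first order in $\tau$.

For any $\chi$, the integrand is at least $\chi(\dot q-K)-q\chi^2$. Take $\chi=q-r=v'(q)$, where $v=(q-r)^2/2$. Convexity of $v$ bounds the integrand from below by

$$\frac{d}{dt}v(q(t))+v(q(t))-v(q(t-\tau)).$$

The integral of this expression is $(1+\tau)r^2/2$.

For an upper bound, take $q=r/(1+e^{kt})$ with $k=r/(1+\tau)$. Then $0\le q(t-\tau)-q(t)\le q(r-q)(e^{k\tau}-1)/r$. Since $k\tau\le r$, we have $k+e^{k\tau}-1\le e^r-1$, and so

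$$0\le K-\dot q\le q(r-q)\,(r+e^r-1)/r.$$

Using $\int q(r-q)^2dt=r^3/2k$, we obtain for every $\tau\ge0$

$$1\le\frac{R_{\rm e}}{(1+\tau)r^2/2}\le\Big(\frac{r+e^r-1}{2r}\Big)^2.\tag{27}$$

The first-order formula is thus a lower bound at all delays. It becomes exact, uniformly in $\tau$, at the transcritical bifurcation $r\to0$.

## VII. CONCLUSIONS

We have determined the switching rate of a delayed system with additive noise up to a factor that tends to one as $D\to0$. The prefactor is fixed by the optimal path and by a convergent determinant built from the motion linearized about it. For the logistic model it is given by Eqs. (25) and (26), which show that the delay changes it already at first order.

The result has limits. Conditions (H1)–(H4) must be checked for each system, and we have verified them for the model (20) when $|b|\tau$ is small. They fail if the delay destabilizes the attractor [5], or if the optimal path bifurcates or ends on a periodic orbit. We have not estimated the rate of convergence in Eq. (18). The prefactor for multiplicative noise, and in particular for extinction, remains open.
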